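\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
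\newcommand{\wV}{\widetilde{V}}
\newcommand{\wA}{\widetilde{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\charc}{char}

\begin{document}

\title[PBW--filtration in type ${\tt E}_7$ and ${\tt E}_8$]
{PBW--filtration in type ${\tt E}_7$ and ${\tt E}_8$:\\ missing relations and torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In type ${\tt A}_n$ and ${\tt C}_n$ the PBW-graded module $V^a(\la)$ is free over $\Z$, and its defining relations arise from powers of root vectors by applying raising operators. We show that neither statement extends to all simple Lie algebras. In type ${\tt E}_7$ and ${\tt E}_8$ these relations are insufficient for every regular dominant weight, over every field. Over $\C$ they do not even give the correct leading term of the dimension of $V(n\la)$. The corresponding degenerate flag varieties are not normal. In type ${\tt E}_8$ the module $V^a_\Z(\om_1)$ has torsion, and the graded character depends on the characteristic.
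\end{abstract}
\maketitle

\section*{Introduction}
Fix a simple complex Lie algebra $\g=\n^+\oplus\h\oplus\n^-$ with set of positive roots $R^+$, and let $V(\la)$ be the irreducible module with dominant highest weight $\la$ and highest weight vector $v_\la$. The degree filtration of $U(\n^-)$ gives rise to the PBW-filtration $V(\la)_s=U(\n^-)_sv_\la$. The associated graded space is a cyclic module over the symmetric algebra:
$$
V^a(\la)=\bigoplus_{s\ge 0}V(\la)_s/V(\la)_{s-1}\simeq S(\n^-)/I(\la).
$$
The algebra $\n^+$ acts on $S(\n^-)=S(\g/\fb)$ and preserves $I(\la)$. So $I(\la)$ contains the ideal
$$
J(\la)=S(\n^-)\Big(U(\n^+)\circ\mathrm{span}\{f_\gamma^{\langle\la,\gamma^\vee\rangle+1}\mid\gamma\in R^+\}\Big),
$$
and the module $\wV^a(\la)=S(\n^-)/J(\la)$ maps onto $V^a(\la)$.

Feigin, Fourier and Littelmann proved that $I(\la)=J(\la)$ in type ${\tt A}_n$ and ${\tt C}_n$, and found monomial bases indexed by the lattice points of polytopes \cite{FFL1,FFL2}. In \cite{FFL3} they carried this over to the integers. For general $\g$ they left open the structure of $V^a(\la)$ as an $S(\n^-)$-module, and they asked whether $V^a_\Z(\la)$ is torsion free and whether the graded character is the same in all characteristics. Later work has supported the expectation that the picture is general. There are polytopal bases in type ${\tt G}_2$ \cite{G}, in type ${\tt B}_3$ \cite{BK} and for special weights in other types \cite{BD,BK}. For weighted versions of the filtration, bases and presentations of the same shape are given in \cite{M1,EFFS}. The degenerate flag varieties of \cite{F} are normal in type ${\tt A}_n$ and ${\tt C}_n$ \cite{FF,CLL}. Counterexamples were found in \cite{M2}, but they concern Demazure modules.

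We show that the picture breaks down in type ${\tt E}$, and that it does so for generic weights. Let $\g$ be of type ${\tt E}_7$ or ${\tt E}_8$ and let $\la=\sum m_i\om_i$ be dominant with $m_4>0$, where $\al_4$ is the trivalent node. This includes all regular weights. We prove:
\begin{itemize}
\item $I(\la)\ne J(\la)$, and the same holds over every field (Theorem~\ref{main});
\item over $\C$ the defect has the size of the module itself (Theorem~\ref{asymptotic}):
$$
\liminf_{n\to\infty}\ \frac{\dim\wV^a(n\la)}{\dim V(n\la)}>1;
$$
\item the degenerate flag variety of weight $\la$ is not normal, and no monomial order yields bases of the $V^a(n\la)$ indexed by the lattice points in the dilates of a polytope (Corollary~\ref{geometry}).
\end{itemize}
In type ${\tt E}_8$ we also answer the two arithmetic questions of \cite{FFL3} in the negative (Theorem~\ref{torsion}). As an application, the presentation proposed by E.~Feigin for the fusion product of two irreducible modules does not hold in type ${\tt E}_7$ and ${\tt E}_8$ (Corollary~\ref{fusion}). In the last section we prove $I(\la)=J(\la)$, together with a closed character formula, for the multiples of those fundamental weights whose simple root occurs at most twice in the highest root. We do not decide whether $I(\la)=J(\la)$ holds for all weights in type ${\tt E}_6$ or ${\tt F}_4$.

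The method is to restrict the filtration to a face of the weight polytope. There it is governed by a single Iwahori orbit of a Levi subgroup (Proposition~\ref{face}). The link between the PBW-filtration and the Iwahori algebra appears in \cite{CF,FM}, and Proposition~\ref{face} is similar in spirit to the tilted Bruhat theorem of \cite{LNSSS}. We find a face of type ${\tt D}_4$ on which the PBW-degree measures the order of vanishing along a closed orbit of $SL_2^4$ in the flag variety. Through a general point of this flag variety passes a curve which meets the orbit twice. The two intersection points impose conditions that the ideal $J(\la)$ does not detect.

The basic examples are displayed in Table~\ref{examples}. All computations in the paper are done by hand.

\begin{table}[ht]
\caption{Poincar\'e polynomials of two weight spaces. The weights $c$ are defined in Sections~\ref{roots} and~\ref{lattice}.}\label{examples}
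\begin{center}
\begin{tabular}{|c|c|c|}
\hline
weight space & in $V^a_\C(\la)$ & compared with\\
\hline
${\tt E}_7$, $\la=\om_4$, weight $c$ & $4q^4$ & at least $5q^4$ in $\wV^a_\C(\la)$\\
\hline
${\tt E}_8$, $\la=\om_1$, weight $c$ & $7q^2$ & $6q^2+q^3$ in characteristic $2$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{The setup: definitions and notation}\label{setup}
Except in Section~\ref{short}, the algebra $\g$ is simply laced. We normalize $(\gamma,\gamma)=2$ for $\gamma\in R$ and identify roots with coroots. Simple roots are numbered as in \cite{B}. Fix a Chevalley basis with root vectors $e_\gamma$, and write $f_\gamma=e_{-\gamma}$.

Let $k$ be a field. Since dimensions do not change under field extensions, we assume that $k$ is algebraically closed. Let $G\supset B=TN^+$ be the simply connected group over $k$ and its Borel subgroup. The root subgroups are $x_\gamma(\cdot)$, the Weyl group is $W$, and $\dot w$ is a representative of $w\in W$. For general facts on Weyl modules we refer to \cite{J}.

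Let $V_\Z(\la)$ be the lattice generated by $v_\la$ under the divided powers of the root vectors, and let $V_k(\la)=V_\Z(\la)\otimes k$. We set $v_{w\la}=\dot wv_\la$. For a fixed order on $R^+$ put $f^{(\bs)}=\prod_\gamma f_\gamma^{(s_\gamma)}$. The span of the $f^{(\bs)}v_\la$ with $\sum s_\gamma\le s$ is denoted by $V_\Z(\la)_s$, respectively $V_k(\la)_s$. It does not depend on the order, and only roots with $(\la,\gamma)>0$ are needed. The filtration is stable under the parabolic subgroup fixing the line through $v_\la$.

The associated graded spaces are $V^a_\Z(\la)$ and $V^a_k(\la)$. The latter is a quotient of $V^a_\Z(\la)\otimes k$. We write $V^a_k(\la)=S_k/I_k(\la)$, where $S_k$ is the divided power algebra of $\g/\fb$ over $k$.

\begin{dfn}
Let $J_k(\la)\subseteq I_k(\la)$ be the smallest $N^+$-stable ideal of $S_k$ containing all $f_\gamma^{(r)}$ with $\gamma\in R^+$ and $r>(\la,\gamma)$. Set $\wV^a_k(\la)=S_k/J_k(\la)$.
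\end{dfn}

We work with the dual spaces. Regard $F\in V_k(\la)^*$ as the function $F(g)=F(gv_\la)$ on $G$. The product of two such functions, for $\la$ and $\mu$, belongs to $V_k(\la+\mu)^*$. With indeterminates $y_\gamma$, $\gamma\in R^+$, put
$$
\bn(y)=\prod_{\gamma\in R^+}x_{-\gamma}(y_\gamma),\qquad\text{so that}\qquad
F(\bn(y))=\sum_{\bs}F(f^{(\bs)}v_\la)\,y^{\bs}.
$$
Let $\ini F$ be the part of lowest degree of this polynomial, and let $\ord F$ be its degree. Thus $\ord F>s$ if and only if $F$ vanishes on $V_k(\la)_s$. The ring $k[y]=k[\g/\fb]$ is the graded dual of $S_k$. Inside $k[y]$ we set
$$
A_\la=I_k(\la)^\perp\ \subseteq\ \wA_\la=J_k(\la)^\perp .
$$
The space $A_\la$ is spanned by the initial forms $\ini F$, so $A=\bigoplus_\la A_\la$ is a graded algebra.

We say that $F$ has \emph{weight} $\nu$ if it vanishes on all other weight spaces. Accordingly, a monomial $y^\bs$ considered in the component of index $\la$ has weight $\la-\sum s_\gamma\gamma$. \emph{Homogeneous} means homogeneous for $\la$, the weight and the degree.

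For $p\in k[y]$ let $\deg_\gamma p$ be the maximum over $g\in N^+$ of the degree of $gp$ in the variable $y_\gamma$. The maximum is attained on a dense open set, so $\deg_\gamma(pq)=\deg_\gamma p+\deg_\gamma q$.

\begin{lem}\label{dual}
We have $\wA_\la=\{p\mid\deg_\gamma p\le(\la,\gamma)\text{ for all }\gamma\in R^+\}$. In particular $\wA_\la\wA_\mu\subseteq\wA_{\la+\mu}$. If $\kappa\in k(y)$ satisfies $\kappa^2=p\kappa+p'$ with $p\in\wA_\la$ and $p'\in\wA_{2\la}$, then $\kappa\in\wA_\la$.
\end{lem}
\begin{proof}
The ideal generated by the $f_\gamma^{(r)}$, $r>(\la,\gamma)$, is spanned by the $f^{(\bs)}$ with $s_\gamma>(\la,\gamma)$ for some $\gamma$. The ideal $J_k(\la)$ is the sum of its $N^+$-translates. This gives the first two claims. The element $\kappa$ is integral over $k[y]$, hence a polynomial. If $\deg_\gamma\kappa>(\la,\gamma)$, then $\deg_\gamma\kappa^2>\deg_\gamma(p\kappa+p')$, which is impossible.
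\end{proof}

\section{The PBW-filtration on a face}
Let $K\supseteq k$ be a field. For $\eta$ in the coroot lattice write $t^\eta\in T(K((t)))$ for the corresponding point.

\begin{dfn}
An element $g\in G(K((t)))$ is \emph{admissible} if $F(g)\in t^{\ord F}K[[t]]$ for all $\la$ and all $F\in V_k(\la)^*$.
\end{dfn}

The basic example is $\bn(ty)$ over the field $\K=k(y)$. For it we have
\begin{equation}\label{generic}
F(\bn(ty))=t^{\ord F}\ini F+\text{higher terms}.
\end{equation}
The Iwahori subgroup $\cI(K)$ is generated by $B(K[[t]])$ and the $x_{-\gamma}(tK[[t]])$, $\gamma\in R^+$. Left multiplication by $\cI(K)$ preserves admissibility. Indeed, $B$ preserves the filtration, and $\ord(F\circ f_\gamma^{(r)})\ge\ord F-r$. Right multiplication by $T(K[[t]])$ and by $N^+(K((t)))$ preserves it as well.

Fix a set $\Sigma$ of simple roots and an element $w\in W$. Let $R_\Sigma$, $W_\Sigma$, $Q_\Sigma$ be the root system, Weyl group and root lattice generated by $\Sigma$. Let $G'$ be the semisimple subgroup with root system $R'=wR_\Sigma$, and let $\cI'=\cI\cap G'(K((t)))$. The \emph{face} $V'(\la)\subseteq V_k(\la)$ is the sum of the weight spaces with weight in $w(\la-Q_\Sigma)$. It is the Weyl module for $G'$ generated by $v_{w\la}$. Let $\pi:V_k(\la)\to V'(\la)$ be the projection along the other weight spaces.

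\begin{prop}\label{face}
There exist $u\in wW_\Sigma$, an element $\eta$ of the coroot lattice, $i\in\cI'(\K)$ and $b\in T(\K[[t]])$ such that for all dominant $\la$
\begin{equation}\label{projection}
\pi(\bn(ty)v_\la)=\la(b)\,t^{(\la,\eta)}\,i\,v_{u\la}.
\end{equation}
The element $\dot ut^\eta$ is admissible.
\end{prop}
\begin{proof}
Let $P_\Sigma\supseteq B$ be the parabolic subgroup attached to $\Sigma$, and let $U^-_\Sigma$ be the unipotent radical of the opposite one. The set $\dot wU_\Sigma^-P_\Sigma$ is open, dense and right $B$-stable. So it contains the generic point $\bn(ty)$ of the opposite maximal unipotent subgroup. Over $\K((t))$ we can therefore write
$$
\bn(ty)=n^-\,l\,\dot w\,n^+,\qquad n^-\in\dot wU^-_\Sigma\dot w^{-1},\quad l\in G'T,\quad n^+\in N^+ .
$$
Then $\pi(\bn(ty)v_\la)=l\dot wv_\la$. The Iwasawa and Bruhat decompositions in $G'T$ give $l\dot w\in i\,\dot u\,t^\eta\,b\,N^+$ with $i,u,\eta,b$ as stated. This proves \eqref{projection}.

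The filtration is compatible with the weight decomposition, so $\ord(F\circ\pi)\ge\ord F$. Since $F(l\dot w)=(F\circ\pi)(\bn(ty))$, the element $l\dot w$ is admissible. Hence so is $\dot ut^\eta$.
\end{proof}

\section{Roots and weights in type ${\tt E}_7$ and ${\tt E}_8$}\label{roots}
In this and the next two sections $\g$ is of type ${\tt E}_7$ or ${\tt E}_8$, and $\om=\om_4$. For an element $\gamma$ of the root lattice put $h(\gamma)=(\om,\gamma)$. We encode $\sum_{i=1}^7a_i\al_i$, with $h=a_4$, by the three blocks
$$
(h-a_2,\,a_2\mid h-a_3,\,a_3-a_1,\,a_1\mid h-a_5,\,a_5-a_6,\,a_6-a_7,\,a_7).
$$
The inner product of two such vectors is their dot product minus $hh'$. Up to permutations within the blocks, the roots of ${\tt E}_7$ with $h>0$ are
\begin{equation}\label{betas}
\begin{aligned}
\beta_1&=(1,0\mid1,0,0\mid0,1,0,0),&\qquad\beta_2&=(1,1\mid1,0,1\mid1,1,0,0),\\
\beta_3&=(2,1\mid1,1,1\mid1,1,0,1),&\beta_4&=(2,2\mid2,1,1\mid1,1,1,1).
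\end{aligned}
\end{equation}
We have $h(\beta_i)=i$ and $(\beta_i,\beta_j)=1$ for $i\ne j$. A sum of positive roots of ${\tt E}_8$ which lies in the lattice of ${\tt E}_7$ involves only roots of ${\tt E}_7$. So the computations below are valid in both types. Set
$$
a=(5,3\mid4,2,2\mid3,3,1,1),\qquad c=\om-a,\qquad\beta=(1,1\mid1,1,0\mid1,0,1,0).
$$
The roots $\al_1,\al_5,\al_7,\beta$ are orthogonal to $c$. They are the simple roots of a system $R'$ of type ${\tt D}_4$ with central node $\beta$. Its highest root is $\vt=2\beta+\al_1+\al_5+\al_7=\beta_4$. We call $(\gamma,\vt)$ the \emph{level} of $\gamma\in R'$. It equals the coefficient of $\beta$ in $\gamma$.

\begin{lem}\label{extremal}
The weights $c+\beta$ and $c+\beta-\vt$ lie in $W\om$, and
$$
v_{c+\beta}=\pm f_{\beta_3}f_{\beta_2}f_{\beta_1}v_\om,\qquad v_{c+\beta-\vt}=\pm f_{\beta_4}v_{c+\beta}.
$$
For $\Sigma=\{\al_2,\al_3,\al_4,\al_5\}$ there exists $w\in W$ with $wR_\Sigma=R'$ and $w\om=c+\beta$.
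\end{lem}
\begin{proof}
We have $a-\beta=\beta_1+\beta_2+\beta_3$ and $(\om-\beta_1-\dots-\beta_{i-1},\beta_i)=1$ for all $i$. This proves the first part. Choose $w$ with $w\om=c+\beta$. Then $h(w^{-1}\beta)=2$. Roots with the same value $h>0$ are conjugate under the stabilizer of $\om$. So we can arrange that $w^{-1}\beta$ is the highest root $\theta_\Sigma$ of $R_\Sigma$. Then $w^{-1}c=\om-\theta_\Sigma=\om_1+\om_6$. The only subsystem of type ${\tt D}_4$ orthogonal to this weight is $R_\Sigma$.
\end{proof}

We fix $\Sigma$ and $w$ as in the lemma, and $u,\eta,i,b$ as in Proposition~\ref{face}. The face $V'(\om)$ is the adjoint module $\g'=\mathrm{Lie}\,G'$. The weight $c+\gamma$ corresponds to $e_\gamma$, and the weight $c$ to the Cartan subalgebra.

\begin{lem}\label{orders}
We have $u\om=c+\beta$ and $(\om,\eta)=3$.
\end{lem}
\begin{proof}
For $\gamma\in R'$ let $o(\gamma)$ be the least $s$ with $v_{c+\gamma}\in V_k(\om)_s$. This is the order of the coordinate function of weight $c+\gamma$. It is at least the number of roots with $h>0$ needed to write $a-\gamma$ as a sum.

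A vector $(3,1\mid*\mid2,2,0,0)$ is not a sum of at most two such roots. Indeed, by \eqref{betas} both would have third block $(1,1,0,0)$ and hence first block $(1,1)$. Since $a-\vt$ has this form, $o(\vt)\ge3$.

Next let $\gamma\in\{\al_1,\al_5,\al_7\}$ and suppose that $a-\gamma$ is a sum of at most three roots with $h>0$. Its second block begins with $4$, so one of the roots is $\vt$. The remainder $a-\gamma-\vt$ equals
$$
(3,1\mid2,2,0\mid2,2,0,0),\quad(3,1\mid2,1,1\mid3,1,0,0)\quad\text{or}\quad(3,1\mid2,1,1\mid2,2,1,-1).
$$
None of these is a sum of at most two roots with $h>0$. Hence $o(\gamma)\ge4$.

The filtration is $B$-stable, so $o$ does not increase when $\gamma$ is raised by a reflection of $R'$. In this way every root of level $1$ can be raised to $\vt$, and every root of level $\le0$ to one of $\al_1,\al_5,\al_7$. Thus $o\ge3$ on $R'$, and $o\ge4$ in level $\le0$. By Lemma~\ref{extremal} we have $o(\beta)=3$.

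Write $u\om=c+\delta$. Modulo $t$, the vector $ie_\delta$ is a nonzero multiple of $e_\delta$ plus terms of higher weight. By \eqref{generic} and \eqref{projection}, $(\om,\eta)=o(\delta)$ is the minimum of $o$, and every root at which the minimum is attained is $\ge\delta$. So $(\om,\eta)=3$, the level of $\delta$ is positive, and $\delta\le\beta$. This forces $\delta=\beta$.
\end{proof}

We now pass to $\ep$ with $\ep^2=t$ and conjugate by $\tau=\ep^\vt$. This turns $x_\gamma(t^n)$ into $x_\gamma(\ep^{2n+(\gamma,\vt)})$. Let $H\subset G'$ be the subgroup belonging to the roots of even level. These are $\pm\al_1,\pm\al_5,\pm\al_7,\pm\vt$, so $H$ is a quotient of $SL_2^4$. The roots of odd level span the $H$-module
$$
\g'_{\rm odd}=k^2\otimes k^2\otimes k^2\otimes k^2 .
$$
Consider the parahoric subgroup of $G'(K((t)))$ given by the affine roots with $2n+(\gamma,\vt)\ge0$. Its conjugate under $\tau$ is a subgroup $\cP=H\ltimes\cP_1$ of $G'(K[[\ep]])$. Here $\cP_1$ consists of elements congruent to $1$ modulo $\ep$, and it contains $x_\gamma(\ep)$ for all $\gamma$ of odd level. Moreover $\tau\cI'\tau^{-1}=B_H\cP_1$, where $B_H\subset H$ is the Borel subgroup with roots $\al_1,\al_5,\al_7,-\vt$.

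For a homogeneous polynomial $p$ of index $\la$ and weight $\nu$ define
$$
D(p)=2\deg p-2(\la,\eta)+(\nu-u\la,\vt).
$$
This function is additive on products. For $F\in V_k(\la)^*$ of weight $\nu$ put $D(F)=D(\ini F)$. We call $F$ a \emph{face functional} if $\nu\in w(\la-Q_\Sigma)$.

\begin{prop}\label{twist}
Let $F\in V_k(\la)^*$ be a nonzero face functional.
\begin{itemize}
\item[{\it i)}] For all $g\in\cP(k)$ we have $F(gv_{u\la})\in\ep^{D(F)}k[[\ep]]$.
\item[{\it ii)}] For $g_0=\tau i\tau^{-1}\in\cP(\K)$ we have $\la(b)F(g_0v_{u\la})=\ep^{D(F)}\ini F+\text{higher terms}$. In particular $D(F)\ge0$.
\end{itemize}
\end{prop}
\begin{proof}
For $j\in\cI'$ we have
$$
F(\tau j\tau^{-1}v_{u\la})=\ep^{(\nu-u\la,\vt)-2(\la,\eta)}F(j\dot ut^\eta).
$$
For $j=i$ this gives {\it ii)}, by \eqref{generic} and \eqref{projection}. Since $j\dot ut^\eta$ is admissible, it also gives {\it i)} for $g\in B_H\cP_1$.

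The roots $-\al_1,-\al_5,-\al_7,\vt$ of the opposite Borel subgroup $B_H^-$ have inner product $1$ with $u\om$. So $u^{-1}$ sends them to positive roots, and $B_H^-$ fixes the line through $v_{u\la}$. As $\cP_1$ is normal, {\it i)} holds for $g\in B_HB_H^-\cP_1$. For fixed $g_1\in\cP_1$ the coefficients of $F(mg_1v_{u\la})$ are regular functions of $m\in H$. Since $B_HB_H^-$ is dense in $H$, the claim follows.
\end{proof}

Let $A'\subset A$ be the subalgebra spanned by the initial forms of face functionals. By {\it i)}, every $g\in\cP(k)$ defines an algebra homomorphism
$$
\chi_g:A'\to k,\qquad\chi_g(\ini F)=\text{coefficient of }\ep^{D(F)}\text{ in }F(gv_{u\la}).
$$

\section{The main theorem for ${\tt E}_7$ and ${\tt E}_8$}
We first construct an element of $\wA_\om$ which will turn out not to lie in $A_\om$. Consider
$$
Z=\om(b)\,g_0e_\beta=Z_0+\ep Z_1+\dots\ \in\ \g'\otimes\K[[\ep]].
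$$
By Lemma~\ref{orders}, a functional $F$ of weight $c+\gamma$ has $D(F)=2\ord F-7+(\gamma,\vt)$; here $\gamma=0$ is allowed. So Proposition~\ref{twist} {\it ii)} shows the following.
\begin{itemize}
\item $Z_0$ lies in $\g'_{\rm odd}\otimes\K$, and its coordinates are elements of $A'_\om$ with $D=0$.
\item The coordinates of $Z_1$ in even level are elements of $A'_\om$ with $D=1$.
\end{itemize}
The homomorphism $\chi_g$ sends these coordinates to the corresponding coordinates of the coefficients of $\ep^0$ and $\ep^1$ in $ge_\beta$.

Since $g_0\in\cP_1H$ and $\om(b)\in\K[[\ep^2]]$, the vector $Z_0$ is a multiple of a point in the $H$-orbit of $e_\beta$, and $Z_1=[\xi,Z_0]$ for some $\xi\in\g'\otimes\K$. In particular $Z_0$ is a decomposable tensor:
$$
Z_0=\bu^1\otimes\bu^2\otimes\bu^3\otimes\bu^4,\qquad\bu^j=(u^j_1,u^j_2)\in\K^2 .
$$
Let $(\ ,\ )$ be the invariant form on $\g'$ with $(e_\gamma,e_{-\gamma})=1$. Define a linear form $\varphi^1=(\varphi^1_1,\varphi^1_2)$ on $\K^2$ by
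$$
\varphi^1(\mathbf v)=-(\xi,\mathbf v\otimes\bu^2\otimes\bu^3\otimes\bu^4),
$$
and define $\varphi^2,\varphi^3,\varphi^4$ in the same way. For a traceless matrix $X$ in the $j$-th copy of $\mathfrak{sl}_2$ we get
\begin{equation}\label{rankone}
(X,Z_1)=-(\xi,[X,Z_0])=\varphi^j(X\bu^j).
\end{equation}
Put $\mu^j_{rs}=\varphi^j_ru^j_s$. By \eqref{rankone}, the elements $\mu^j_{12}$, $\mu^j_{21}$ and $\mu^j_{11}-\mu^j_{22}$ belong to $A'_\om$ and have $D=1$. The matrix $\mu^j$ has rank at most one, so
\begin{equation}\label{monic}
(\mu^j_{11})^2=(\mu^j_{11}-\mu^j_{22})\,\mu^j_{11}+\mu^j_{12}\mu^j_{21}.
\end{equation}
By Lemma~\ref{dual} all entries $\mu^j_{rs}$ belong to $\wA_\om$.

Let the first copy of $SL_2$ be the one belonging to $\al_1$. We abbreviate
$$
\mu=\mu^1,\qquad\kappa=\mu_{11},\qquad p=\mu_{11}-\mu_{22},\qquad z_s=u^1_s\,\bu^2\otimes\bu^3\otimes\bu^4 .
$$
Thus $z_1$ and $z_2$ each consist of eight coordinates of $Z_0$. The coordinate at $e_{-\beta}$ occurs in $z_1$, and the nonzero coordinate at $e_\beta$ occurs in $z_2$. The definition of $\mu$ gives
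\begin{equation}\label{identities}
\kappa z_2=\mu_{12}z_1,\qquad\kappa z_1=pz_1+\mu_{21}z_2 .
\end{equation}
It follows that $\kappa\in\wA_\om$ is homogeneous of weight $c$ and degree $4$, so $D(\kappa)=1$.

Next we choose two elements of $\cP(k)$. The roots
$$
\delta_1=\beta,\quad\delta_2=\pm(\beta+\al_1+\al_5),\quad\delta_3=\pm(\beta+\al_1+\al_7),\quad\delta_4=\pm(\beta+\al_5+\al_7)
$$
are pairwise orthogonal and of odd level. Fix the signs so that all $u^{-1}\delta_j$ are positive; for $\delta_1$ this holds by Lemma~\ref{orders}. The element $-1=\prod s_{\delta_j}$ of the Weyl group of $R'$ equals $s_{\al_1}s_{\al_5}s_{\al_7}s_\vt$. So it has a representative $\dot m\in H$. Set
$$
g_+=\prod_jx_{-\delta_j}(\ep),\qquad g_-=\prod_jx_{\delta_j}(\ep)\,\dot m,\qquad\chi_\pm=\chi_{g_\pm},\qquad d(\la)=\sum_j(u\la,\delta_j).
$$
With $v_\br=\prod_je_{-\delta_j}^{(r_j)}v_{u\la}$ and $|\br|=\sum r_j$, the representation theory of $SL_2$ gives
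\begin{equation}\label{curve}
g_+v_{u\la}=\sum_\br\ep^{|\br|}v_\br,\qquad g_-v_{u\la}=\pm\sum_\br\ep^{d(\la)-|\br|}v_\br .
\end{equation}
So $g_+$ and $g_-$ describe the two ends of one rational curve. In particular:
\begin{equation}\label{twoends}
\text{if $q\in A'_\la$ is homogeneous and $2D(q)=d(\la)$, then $\chi_-(q)=\pm\chi_+(q)$.}
\end{equation}
For $\la=\om$ we have $d(\om)=2$. Modulo $\ep^2$ we have $g_+e_\beta=e_\beta\pm\ep h_\beta$ and $g_-e_\beta=\pm e_{-\beta}\pm\ep h_\beta$, where $h_\beta$ is the coroot. Since $(\al_1,\beta)=-1$, this yields
\begin{equation}\label{values}
\chi_+(z_1)=0,\quad\chi_+(z_2)\ne0,\qquad\chi_-(z_1)\ne0,\quad\chi_-(z_2)=0,\qquad\chi_\pm(p)\ne0 .
\end{equation}

\begin{dfn}
A homogeneous element $q\in A'_\la$ is \emph{balanced} if $2D(q)=d(\la)$ and $\chi_+(q)\ne0$.
\end{dfn}

\begin{lem}\label{balanced}
For every dominant weight $\la$ the space $A'_\la$ contains a balanced element.
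\end{lem}
\begin{proof}
Products of balanced elements are balanced, so let $\la=\om_j$. For $j=4$ take $p$.

If $\al_j\notin\Sigma$, then $V'(\om_j)$ is a line and $d(\om_j)=0$. Its coordinate $F$ takes a nonzero constant value on $g_+v_{u\om_j}$. So $D(F)=0$ by Proposition~\ref{twist}, and $\ini F$ is balanced.

If $j\in\{2,3,5\}$, then $V'(\om_j)$ is an eight-dimensional minuscule module. The projection of $u\om_j$ to the span of $R'$ has length $1$. Hence two of the numbers $(u\om_j,\delta_l)$ equal $1$ and the other two vanish, so $d(\om_j)=2$. Let $F$ be the coordinate dual to a nonzero vector $v_\br$ with $|\br|=1$. Then $F(g_+v_{u\om_j})=\ep$, so $0\le D(F)\le1$. As $\delta_l$ has odd level, $D(F)$ is odd. Thus $D(F)=1$ and $\ini F$ is balanced.
\end{proof}

\begin{thm}\label{main}
Let $\g$ be of type ${\tt E}_7$ or ${\tt E}_8$, let $k$ be any field and let $\la=\sum m_i\om_i$ be dominant with $m_4>0$. Then $J_k(\la)\ne I_k(\la)$. More precisely, for every balanced $q\in A'_{\la-\om}$ the polynomial $\kappa q$ lies in $\wA_\la$ but not in $A_\la$.
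\end{thm}
\begin{proof}
We have $\kappa q\in\wA_\la$ by Lemma~\ref{dual}. Suppose that $\kappa q\in A_\la$. Its weight lies in the face, so $\kappa q\in A'_\la$. Moreover $2D(\kappa q)=d(\la)$. Multiplying \eqref{identities} by $q$ gives identities in the algebra $A'$:
$$
(\kappa q)z_2=q\,\mu_{12}z_1,\qquad(\kappa q)z_1=q\,(pz_1+\mu_{21}z_2).
$$
Apply $\chi_+$ to the first one and $\chi_-$ to the second one. By \eqref{values} we obtain
$$
\chi_+(\kappa q)=0,\qquad\chi_-(\kappa q)=\chi_-(q)\chi_-(p).
$$
The last product is nonzero by \eqref{twoends} and \eqref{values}. This contradicts \eqref{twoends} for $\kappa q$.
\end{proof}

\begin{rem}
The weight space of weight $c$ in $V(\om)$ has dimension $4$. Its functionals have order at least $4$, and it is spanned by the $f_\gamma v_{c+\gamma}$ with $\gamma$ of level $1$. So it lies entirely in PBW-degree $4$. Together with $\kappa$ this gives the first row of Table~\ref{examples}.
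\end{rem}

The \emph{degenerate flag variety} $\mathcal F^a_{\la,k}$ is the closure in $\mathbb P(V_k^a(\la))$ of the orbit of $[v_\la]$ under the vector group $\g/\fb$, see \cite{F}. Its homogeneous coordinate ring is the subalgebra of $A$ generated by $A_\la$.

Given a monomial order, an exponent $\bs$ is \emph{essential} for $V^a_k(\la)$ if $f^{(\bs)}v_\la$ is not a combination of smaller monomials applied to $v_\la$, see \cite{FFL4}. The essential exponents index a basis. They are exactly the exponents of the smallest monomials of the nonzero elements of $A_\la$.

\begin{cor}\label{geometry}
Let $\g$, $k$ and $\la$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[{\it i)}] The variety $\mathcal F^a_{\la,k}$ is not normal.
\item[{\it ii)}] For no monomial order is there a compact convex set $\Pi\subset\mathbb R^{R^+}$ such that, for all $n\ge1$, the essential exponents of $V^a_k(n\la)$ are the lattice points of $n\Pi$.
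\end{itemize}
\end{cor}
\begin{proof}
Fix a balanced $q\in A'_{\la-\om}$.

{\it i)} By \eqref{identities}, $\kappa/p$ is a rational function on $\mathcal F^a_{\la,k}$. On the affine chart $pq\ne0$ the functions $\mu_{12}/p$ and $\mu_{21}/p$ are regular. By \eqref{monic}, $\kappa/p$ is integral over the coordinate ring of this chart. If it were regular there, then $\kappa p^{n-1}q^n\in A_{n\la}$ for some $n\ge1$. Since $p^{n-1}q^n$ is balanced, this contradicts Theorem~\ref{main}.

{\it ii)} Suppose that $\Pi$ exists. Subtracting elements of $A_\la$ from $\kappa q$, we obtain a nonzero polynomial $\kappa'$ whose smallest exponent $\bs$ is not in $\Pi$. By \eqref{monic} we have $\kappa'^n\in A_{n\la}+A_{(n-1)\la}\kappa'$ for all $n\ge 1$. Let $z$ be a nonzero coordinate of $z_2$. Then $zq\in A_\la$, and $zq\kappa'\in A_{2\la}$ by \eqref{identities}. Hence $zq\kappa'^n\in A_{(n+1)\la}$. So $\bs_0+n\bs\in(n+1)\Pi$ for a fixed $\bs_0$ and all $n$. Letting $n\to\infty$ gives $\bs\in\Pi$, a contradiction.
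\end{proof}

\section{The asymptotic dimension}
In this section $k=\C$, and we drop it from the notation.

\begin{thm}\label{asymptotic}
Let $\g$ be of type ${\tt E}_7$ or ${\tt E}_8$ and let $\la$ be dominant with $m_4>0$. There exists $\ve>0$ such that
$$
\dim\wV^a(n\la)\ge(1+\ve)\dim V(n\la)\qquad\text{for all large }n.
$$
\end{thm}

We prove a linear inequality for the homogeneous elements of $A$, and then find an element of $\bigoplus_\la\wA_\la$ which violates it. For a homogeneous polynomial $q$ of index $\la$ and weight $\nu$, let $e(q)$ be the sum of the coefficients of the simple roots outside $\Sigma$ in $\la-w^{-1}\nu$. Thus $e=0$ on the face. The function
$$
\ell(q)=2D(q)-d(\la)-8e(q)
$$
is additive on products.

\begin{lem}\label{inequality}
Every nonzero homogeneous $q\in A$ satisfies $\ell(q)\le0$.
\end{lem}
\begin{proof}
Write $q=\ini F$ with $F\in V(\la)^*$ of weight $\nu$. Assume first that $F$ is a face functional and that $2D(F)>d(\la)$. Apply Proposition~\ref{twist} {\it i)} to $mg_+$ and $mg_-$, where $m\in H$. By \eqref{curve}, the polynomial $\sum_\br\ep^{|\br|}F(mv_\br)$ has no terms of degree $<D(F)$ and no terms of degree $>d(\la)-D(F)$. So it is zero. Setting $\ep=1$, we see that $F$ vanishes on the $H$-orbit of $v=\prod_jx_{-\delta_j}(1)v_{u\la}$.

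Let $\fb_v\subset\g'$ be the conjugate of $\g'\cap\dot u\fb\dot u^{-1}$ under $\prod_jx_{-\delta_j}(1)$. This Borel subalgebra fixes the line $\C v$. Let $\sigma$ be the involution of $\g'$ given by the parity of the level. In each of the four subalgebras $\mathfrak{sl}_2(\delta_j)$, the algebra $\fb_v$ contains a nonzero semisimple combination of $e_{\delta_j}$ and $e_{-\delta_j}$. These four elements span a Cartan subalgebra $\mathfrak a$ on which $\sigma=-1$. Hence $\fb_v\cap\sigma\fb_v=\mathfrak a$, and so $\fb_v\cap\mathrm{Lie}\,H=0$.

Both $H$ and the flag variety of $G'$ have dimension $12$. So the $H$-orbit of $\fb_v$ is dense in the flag variety, and $Hv$ spans $V'(\la)$. Thus $F=0$, a contradiction.

Now let $F$ be arbitrary. The module $V(\la)$ is generated from $V'(\la)$ by the root vectors $e_{-w\gamma}$ with $\gamma\in R^+\setminus R_\Sigma$. So there is a product $X$ of at most $e(q)$ root vectors such that $F\circ X$ is a nonzero face functional. Each root vector lowers the order by at most $1$ and changes $(\nu,\vt)$ by at most $2$. Therefore $2D(F)-8e(q)\le2D(F\circ X)\le d(\la)$.
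\end{proof}

\begin{lem}\label{psi}
There is a nonzero homogeneous $\Psi\in\wA_{3\om}$ with $\ell(\Psi)=2$.
\end{lem}
\begin{proof}
The root $\beta$ is not orthogonal to any of $\al_1,\al_5,\al_7,\vt$. So $\chi_+(\mu^j_{11}-\mu^j_{22})\ne0$, and all $\varphi^j$ are nonzero. Choose $r_1,\dots,r_4$ with $\Psi=\prod_j\varphi^j_{r_j}\ne0$. For every coordinate $z=\prod_ju^j_{s_j}$ of $Z_0$ we have
\begin{equation}\label{psiz}
\Psi z=\prod_j\mu^j_{r_js_j}.
\end{equation}
So $\Psi$, taken with index $3\om$, is homogeneous with $D(\Psi)=4$ and $e(\Psi)=0$. Hence $\ell(\Psi)=8-6=2$. It remains to show that $\Psi\in\wA_{3\om}$.

Let $z$ and $z'$ be the coordinates of $Z_0$ at $e_\beta$ and $e_{\beta-\vt}$. The $\beta_i$ are linearly independent. By Lemma~\ref{extremal}, on the span of $f_{\beta_1},\dots,f_{\beta_4}$ we have
\begin{equation}\label{restriction}
z=\pm y_{\beta_1}y_{\beta_2}y_{\beta_3},\qquad z'=\pm y_{\beta_1}y_{\beta_2}y_{\beta_3}y_{\beta_4}.
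\end{equation}

\emph{$\Psi$ is a polynomial.} Let $P$ be the parabolic subgroup fixing the line through $v_\om$, with Lie algebra $\fp$. It acts on $A_\om\subset\C[\g/\fp]$. Consider the greatest common divisor of the eight coordinates of $Z_0$ of level $1$. Their span is stable under $T$ and under the copies of $SL_2$ belonging to $\al_1,\al_5,\al_7$. So the divisor is a $T$-eigenvector whose weight is orthogonal to these three roots. By \eqref{restriction} this weight is, up to sign, the sum of a subset of $\{\beta_1,\beta_2,\beta_3\}$. The matrix of inner products of $\beta_1,\beta_2,\beta_3$ with $\al_5,\al_1,\al_7$ is the identity matrix. So the subset is empty and the divisor is constant. By \eqref{psiz}, $\Psi\in\C[\g/\fp]$.

\emph{The degree bounds.} For $h\ge1$ let $\deg_{(h)}$ be the degree along a generic affine line in $\g/\fp$ with direction in $Pf_\gamma$, where $h(\gamma)=h$. This does not depend on $\gamma$, it is additive on products, and $\deg_\gamma\le\deg_{(h)}$. By Lemma~\ref{dual} it suffices to prove $\deg_{(h)}\Psi\le3h$ for all $h\ge 1$.

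Since $A_\om$ is $P$-stable, $\deg_{(h)}\le h$ on $A_\om$. By \eqref{monic} the same bound holds for all $\mu^j_{rs}$. Let $h\le4$. For $i<h$ the difference $\beta_h-\beta_i$ is a positive root. Applying the corresponding root subgroups to $f_{\beta_h}$ shows that $f_{\beta_1}+\dots+f_{\beta_h}\in Pf_{\beta_h}$. By \eqref{restriction} we get $\deg_{(h)}z'\ge h$. So \eqref{psiz} gives $\deg_{(h)}\Psi\le4h-h=3h$.

In type ${\tt E}_8$ the values $h=5,6$ also occur. The entries $\mu^j_{rs}$ have degree $4$, except for two entries of the matrix belonging to $\vt$, which have degree $3$ and $5$. So \eqref{psiz} with $z'$ gives $\deg\Psi\le17-4<3h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymptotic}]
Choose a balanced $q\in A'_{3\la-3\om}$. Then $\Theta=\Psi q$ lies in $\wA_{3\la}$, and $\ell(\Theta)=2$. Degrees are nonnegative and the weights of $V(r\la)$ lie in the convex hull of $rW\la$. So there is a constant $C>0$ with $\ell\ge-Cr$ on the homogeneous elements of $A_{r\la}$.

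Let $n=3r'+r$ with $2r'>Cr$. The subspace $\Theta^{r'}A_{r\la}\subseteq\wA_{n\la}$ is spanned by homogeneous elements with $\ell>0$. By Lemma~\ref{inequality} it meets $A_{n\la}$ trivially. Hence
$$
\dim\wV^a(n\la)\ge\dim V(n\la)+\dim V(r\la).
$$
For large $n$ we can take $r\ge n/(2C+2)$. The theorem now follows from Weyl's dimension formula.
\end{proof}

\section{The Kostant lattice in type ${\tt E}_8$}\label{lattice}
We realize the roots of ${\tt E}_8$ as the vectors $\pm\ve_i\pm\ve_j$ and the vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. The positive system is chosen so that $\om_1=2\ve_1$. In this section $c$ denotes the root $\frac12(1,\dots,1)$.

\begin{thm}\label{torsion}
The weight space of weight $c$ in $V^a_\Z(\om_1)$ is $\Z^7$ in degree $2$, is $\Z/2\Z$ in degree $3$, and vanishes in all other degrees. In particular $V^a_\Z(\om_1)$ is not torsion free, and the graded character of $V^a_k(\om_1)$ depends on the characteristic of $k$.
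\end{thm}
\begin{proof}
The roots with $(\om_1,\gamma)=2$ are the $\ve_1\pm\ve_j$. Those with $(\om_1,\gamma)=1$ are the half-integral roots with first coordinate $\frac12$. The difference $\om_1-c=\frac12(3,-1,\dots,-1)$ has inner product $3$ with $\om_1$. So the weight space $V_\Z(\om_1)_c$ is contained in $V_\Z(\om_1)_3$ and meets $V_\Z(\om_1)_1$ trivially.

The decompositions of $\om_1-c$ into two of these roots are $\gamma_j+\gamma_j'$ for $2\le j\le8$, where $\gamma_j=\ve_1-\ve_j$ and $(\om_1,\gamma'_j)=1$. The weight $c+\gamma_j=\om_1-\gamma_j'$ is extremal. So the intersection of $V_\Z(\om_1)_c$ with $V_\Z(\om_1)_2$ is spanned by the seven vectors
$$
f_{\gamma_j}f_{\gamma_j'}v_{\om_1}=\pm f_{\gamma_j}v_{c+\gamma_j}.
$$

We have $(c+\gamma_j,\gamma_j)=2$. As in Lemma~\ref{extremal}, it follows that $c=w(\om_1-\theta_\Sigma)$ for some $w$, where now $\Sigma=\{\al_1,\dots,\al_7\}$. The corresponding face of $V_\Z(\om_1)$ is the Weyl lattice of the adjoint representation for the system of type ${\tt E}_7$ orthogonal to $c$. Hence $V_\Z(\om_1)_c$ is the coroot lattice of this system, and $f_{\gamma_j}v_{c+\gamma_j}$ is the coroot of $\gamma_j$ up to sign.

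The $\gamma_j$ span a lattice of type ${\tt A}_7$. Its discriminant is $8$, while that of ${\tt E}_7$ is $2$. So the index is $2$, which proves the first claim. The Poincar\'e polynomial of the weight space in $V^a_k(\om_1)$ is therefore $7q^2$ if $\charc k\ne2$, and $6q^2+q^3$ if $\charc k=2$. For $V^a_\Z(\om_1)\otimes k$ in characteristic $2$ it is $7q^2+q^3$.
\end{proof}

\section{Fusion products}
Let $k=\C$. For dominant $\la,\mu$ let $F_{\la,\mu}$ be the module over $\g[t]/t^2\g[t]$ generated by a vector $v$ of weight $\la+\mu$ with the relations $\n^+[t]v=0$, $t\h[t]v=0$ and
$$
f_\gamma^{(\la+\mu,\gamma)+1}v=0,\qquad(f_\gamma\otimes t)^{\min\{(\la,\gamma),(\mu,\gamma)\}+1}v=0\qquad(\gamma\in R^+).
$$
It maps onto the fusion product $V(\la)*V(\mu)$, which as a $\g$-module is $V(\la)\otimes V(\mu)$. E.~Feigin conjectured that this map is an isomorphism. See \cite{FFLe} for the conjecture in type ${\tt A}_n$ and \cite{BaK} for results in rank two.

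\begin{cor}\label{fusion}
Let $\g$ be of type ${\tt E}_7$ or ${\tt E}_8$, let $\la$ be dominant with $m_4>0$, and let all coordinates of $\mu$ be sufficiently large. Then $F_{\la,\mu}$ is not isomorphic to $V(\la)*V(\mu)$.
\end{cor}
\begin{proof}
The finite dimensional space $M=\wV^a(\la)\otimes\C_\mu$ is a module over $\mathfrak i=\fb+t\g[t]$. Here $\n^-\otimes t$ acts by multiplication and $t\,\mathfrak i$ acts by zero. We assume that $\mu-\la$ and all weights of $M$ are dominant. Consider
$$
U(\g[t])\otimes_{U(\mathfrak i)}M=U(\g)\otimes_{U(\fb)}M
$$
and let $\overline M$ be its largest finite dimensional quotient as a $\g$-module. Forming this quotient commutes with tensoring by the adjoint module, so $\overline M$ is a $\g[t]$-module. It is generated by $v_\la\otimes1$, which satisfies the relations of $F_{\la,\mu}$.

The dual of $\overline M$ is the space of sections of the bundle on $G/B$ associated with $M^*$. By the Borel--Weil--Bott theorem, $V(\mu+\nu)$ occurs in $\overline M$ with multiplicity $\dim\wV^a(\la)_\nu$. Its multiplicity in $V(\la)\otimes V(\mu)$ is $\dim V(\la)_\nu$. So Theorem~\ref{main} gives
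$$
\dim F_{\la,\mu}\ge\dim\overline M>\dim V(\la)\cdot\dim V(\mu).\qedhere
$$
\end{proof}

\section{Weights with a short grading}\label{short}
Let now $\g$ be any simple complex Lie algebra. Fix $i$ such that $\al_i$ has coefficient at most $2$ in the highest root. This covers $i\ne4$ in type ${\tt E}_6$, $i=1,2,6,7$ in type ${\tt E}_7$, $i=1,8$ in type ${\tt E}_8$ and $i=1,4$ in type ${\tt F}_4$. Let $h(\cdot)$ denote the coefficient of $\al_i$. It defines a grading $\g=\bigoplus_{j=-2}^2\g_j$. The subalgebra $\fk=\g_{-2}\oplus\g_0\oplus\g_2$ is reductive, and we write $V_\fk(\mu)$ for its irreducible modules.

\begin{thm}
For $\la=m\om_i$ we have $I(\la)=J(\la)$, and the graded character of $V^a(\la)$ equals
$$
\sum_\mu\,[V(\la):V_\fk(\mu)]\sum_\nu\dim V_\fk(\mu)_\nu\ e^\nu\,q^{\,h(\la-\mu)+h(\mu-\nu)/2}.
$$
\end{thm}
\begin{proof}
Let $V[r]$ be the sum of the weight spaces of $V=V(\la)$ with $h(\la-\nu)=r$. It is spanned by the spaces $\g_{-2}^j\g_{-1}^{r-2j}v_\la$, which involve $r-j$ root vectors. Hence $V[r]\cap V(\la)_{r-j}=V[r]\cap\g_{-2}^jV$. The subspace $\g_{-2}^jV_\fk(\mu)$ is the sum of the weight spaces with $h(\mu-\nu)\ge2j$. This gives the formula.

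Let $\g^c=\fk\ltimes(\g_{-1}\oplus\g_1)$, where the ideal is abelian. Let $M$ be the $\g^c$-module induced from the character $\la$ of $\g_0\oplus\g_1\oplus\g_2$. Then $M=S(\g_{-1}\oplus\g_{-2})$, and $\wV^a(\la)$ is a quotient of $M$, compatibly with the actions of $\g_1$ and $\n^+\cap\g_0$. Let $N\subset M$ be the submodule generated by
$$
f_{\al_i}^{m+1}\qquad\text{and}\qquad f_\gamma^{\langle\la,\gamma^\vee\rangle+1},
$$
where $\gamma$ is the lowest root with $h(\gamma)=2$. The second vector is omitted if $\g_2=0$.

Both vectors are killed by $\g_2$. For the first one this holds because $\g_1$ commutes with $\g_{-1}$ in $\g^c$. For the second one it holds because $\gamma$ is a simple root of $\fk$. Each of them generates an irreducible $\g_0$-module whose lowest weight vector is one of the powers occurring in the definition of $J(\la)$. By the PBW theorem it follows that $N$ maps to zero in $\wV^a(\la)$.

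The quotient $M/N$ is a locally finite $\fk$-module. Its space of $\g_{-2}$-coinvariants is a quotient of
$$
S(\g_{-1})\big/\big(U(\g_0)f_{\al_i}^{m+1}\big)\simeq V/\g_{-2}V,
$$
where the isomorphism comes from the standard presentation of $V(\la)$. In a locally finite $\fk$-module with a weight decomposition, the multiplicity of $V_\fk(\mu)$ is the multiplicity of the $\g_0$-module of highest weight $\mu$ in the $\g_{-2}$-coinvariants. Hence $\dim\wV^a(\la)\le\dim M/N\le\dim V(\la)$.
\end{proof}

In particular, in the example of Theorem~\ref{torsion} the expected presentation holds over $\C$, although the integral module has torsion.

\end{document}
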